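\documentclass[reqno,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=3cm,top=2cm,bottom=3cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{A short route to the limiting characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chhaibi, Hovhannisyan, Najnudel, Nikeghbali and Rodgers proved a general limit theorem for random entire functions with real zeros, and found the microscopic limit of the characteristic polynomial for the orthogonal group, the symplectic group and the Gaussian Unitary Ensemble. We give a short proof of these results.

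It rests on one elementary inequality. A product over real zeros agrees with an explicit function of finitely many of them, up to a factor controlled by a single value of the Stieltjes transform.
\end{abstract}

\hrule
\tableofcontents
\bigskip
\hrule

\section{Introduction}

The characteristic polynomial of a random matrix depends on every eigenvalue, even when it is viewed at the scale of the mean spacing. To pass from a local limit for the eigenvalues to a limit for the polynomial, one must therefore control the distant eigenvalues. The purpose of this note is to do so as cheaply as possible.

By a \emph{configuration} we mean a locally finite multiset $x=\{x_i\}$ of real numbers. Configurations carry the vague topology, and a point process is a random configuration. Call $x$ \emph{admissible} if $0\notin x$ and both
$$
\lim_{B\to\infty}\sum_{|x_i|\le B}\frac1{x_i}
\qquad\text{and}\qquad
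\sum_i\frac1{x_i^2}
$$
converge. Since $\log(1-w)=-w+O(|w|^2)$ near $0$, the limit
$$
P_x(s):=\lim_{B\to\infty}\prod_{|x_i|\le B}\Big(1-\frac s{x_i}\Big)
$$
then exists, uniformly on compact subsets of $\C$. The Sine process $y$, which is determinantal with kernel $\sin\pi(u-v)/\pi(u-v)$, is almost surely admissible (see \cite{CNN} or \cite[Section 4.2]{AW}). Chhaibi, Najnudel and Nikeghbali \cite{CNN} obtained the function
$$
\xi_\infty(s):=e^{i\pi s}P_y(s)
$$
as the scaling limit of the characteristic polynomial of a Haar unitary matrix.

The definition and the three theorems below are due to Chhaibi, Hovhannisyan, Najnudel, Nikeghbali and Rodgers \cite{CHNNR}. Throughout, entire functions carry the topology of locally uniform convergence, and $f\lesssim g$ means $f=O(g)$.

\begin{definition}
\label{def:amenable}
Let $x^{(1)},x^{(2)},\dots$ be almost surely admissible point processes, and let $X_I^{(n)}$ be the number of points of $x^{(n)}$ in $I$. The sequence is \textbf{uniformly product-amenable} if there is $\delta>0$ such that, uniformly over $n$ and over intervals $I$ of length $|I|\ge1$,
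\begin{enumerate}[(i)]
\item $\E X_I^{(n)}-\E X_{-I}^{(n)}=O(|I|^{1-\delta})$,
\item $\E X_I^{(n)}\lesssim|I|$,
\item $\Var X_I^{(n)}\lesssim|I|^{2-\delta}$.
\end{enumerate}
\end{definition}

\begin{thm}
\label{thm:general}
If a uniformly product-amenable sequence $x^{(n)}$ converges in law to the Sine process, then $e^{i\pi s}P_{x^{(n)}}(s)$ converges in law to $\xi_\infty(s)$.
\end{thm}

\begin{thm}[Orthogonal and symplectic matrices]
\label{thm:groups}
Let $g$ be Haar distributed on $SO(n)$, or, for even $n$, on the symplectic group $Sp(n)\subset U(n)$. Fix $E$ with $0<|E|<\frac12$. As $n\to\infty$,
$$
\xi_n(s):=\frac{\det(e^{2\pi i(E+s/n)}-g)}{\det(e^{2\pi iE}-g)}\longrightarrow\xi_\infty(s)\qquad\text{in law.}
$$
\end{thm}

A matrix from the Gaussian Unitary Ensemble (GUE) is a random Hermitian matrix $M$ with density proportional to $e^{-\tr M^2/2}$.

\begin{thm}[GUE matrices]
\label{thm:gue}
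Let $M$ be an $n\times n$ GUE matrix. Fix $E\in(-2,2)$ and put $\rho=\frac1{2\pi}\sqrt{4-E^2}$. As $n\to\infty$,
$$
\Xi_n(s):=\frac{\det\big(M-E\sqrt n-\frac{s}{\rho\sqrt n}\big)}{\det(M-E\sqrt n)}\longrightarrow e^{s(E/(2\rho)-i\pi)}\,\xi_\infty(s)\qquad\text{in law.}
$$
\end{thm}

The corollaries of \cite{CHNNR} on ratios of characteristic polynomials follow by the continuous mapping theorem.

We know of three earlier routes to these results. In \cite{CHNNR}, Theorem \ref{thm:general} is proved by truncating the product, smoothing the logarithm to obtain finite-dimensional convergence, and upgrading this by equicontinuity. The GUE needs a further two-stage localization, which uses Plancherel--Rotach estimates, uniform asymptotics for the density of states and a large deviation principle. Najnudel and Nikeghbali \cite{NN} prove a more general theorem, in which counting functions are compared with deterministic measures; they too pass through finite-dimensional marginals and tightness.

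The third route is the closest to ours. Aizenman and Warzel \cite[Theorem 6.1]{AW} showed that random Herglotz functions converge if their spectral measures converge and their values far up the imaginary axis are close to a constant. They checked this for Wigner matrices using the local semicircle law. Sodin \cite{So} observed that Theorem \ref{thm:gue} follows by integration, noting that care is needed to reach the real axis. The idea of testing at a large imaginary point belongs to Aizenman and Warzel, and the hypothesis of Proposition \ref{prop:criterion} below is a variant of theirs. Also related are the criterion of Assiotis \cite{As}, phrased through the sums of inverses and of squared inverses of the zeros, and the results of \cite{VV,LP} for $\beta$-ensembles.

Our contribution is Lemma \ref{lem:local}, which compares the product directly with a function of the points in a bounded window. The comparison holds on a whole disc, real points included. It removes the need for smoothing, equicontinuity, Herglotz theory and integration of logarithmic derivatives. Its error term is so weak a requirement that, for the matrix ensembles, a variance bound of Poisson size is enough. About those ensembles we quote only the exact law of the eigenvalues and their local convergence to the Sine process. In particular, we quote no local law and no estimate on Hermite functions.

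The proof of Theorem \ref{thm:general} is complete at the end of Section \ref{sec:general}. It works unchanged with any almost surely admissible limit in place of the Sine process.

\section{From the Stieltjes transform to the product: a proof of Theorem \ref{thm:general}}
\label{sec:general}

For an admissible configuration $x$ and $t>0$, put
$$
U_x(t):=\lim_{B\to\infty}\sum_{|x_i|\le B}\frac{x_i}{x_i^2+t^2},
\qquad
V_x(t):=\sum_i\frac1{x_i^2+t^2}.
$$
Thus $U_x(t)+itV_x(t)$ is the Stieltjes transform $\sum_i(x_i-it)^{-1}$, summed symmetrically. The terms of $U_x(t)$ are those of the convergent series $\sum 1/x_i$, multiplied by weights $x_i^2/(x_i^2+t^2)\in[0,1]$ that increase with $|x_i|$. By Abel's test, the series $U_x(t)$ converges uniformly in $t$. So does $V_x(t)$, being dominated by $\sum x_i^{-2}$. We may therefore pass to the limit term by term:
\begin{equation}
\label{eq:vanish}
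|U_x(t)|+V_x(t)\longrightarrow0\qquad(t\to\infty).
\end{equation}

\subsection{Localizing the product}

We keep the points up to distance $t^2$, and set
$$
L_{x,t}(s):=\prod_{|x_i|\le t^2}\Big(1-\frac s{x_i}\Big)\exp\Big(\frac{s\,x_i}{x_i^2+t^2}\Big).
$$

\begin{lemma}
\label{lem:local}
Let $x$ be admissible, $R\ge1$ and $t^2\ge2R$. For $|s|\le R$,
$$
P_x(s)=L_{x,t}(s)\,e^{-sU_x(t)+\omega(s)},\qquad\text{where}\quad|\omega(s)|\le3R^2\,V_x(t).
$$
\end{lemma}

\begin{proof}
Let $u$ be real with $|u|>t^2$, so that $|s/u|\le\frac12$ and $|u|>t$. Since $|\log(1-w)+w|\le|w|^2$ for $|w|\le\frac12$,
$$
\Big|\log\Big(1-\frac su\Big)+\frac{su}{u^2+t^2}\Big|
\le\frac{R^2}{u^2}+\frac{R\,t^2}{|u|\,(u^2+t^2)}
\le\frac{3R^2}{u^2+t^2}.
$$
Summing over the points $u=x_i$ with $|x_i|>t^2$ shows that $P_x(s)e^{sU_x(t)}=L_{x,t}(s)e^{\omega(s)}$, with the stated bound on $\omega$.
\end{proof}

\subsection{A criterion for convergence}

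\begin{proposition}
\label{prop:criterion}
Let $x^{(n)}$ and $y$ be almost surely admissible point processes with $x^{(n)}\to y$ in law, and let $b\in\R$. Suppose that for every $\varepsilon>0$,
\begin{equation}
\label{eq:criterion}
\lim_{t\to\infty}\limsup_{n\to\infty}\P\big(|U_{x^{(n)}}(t)-b|+V_{x^{(n)}}(t)\ge\varepsilon\big)=0.
\end{equation}
Then $P_{x^{(n)}}(s)\to e^{-bs}P_y(s)$ in law.
\end{proposition}

\begin{proof}
The space of configurations is Polish \cite{Ka}, so by Skorokhod's representation theorem we may assume that $x^{(n)}\to y$ almost surely. Fix $R\ge1$, let $\|\cdot\|$ be the supremum over $|s|\le R$, and write $F_n(s)=e^{bs}P_{x^{(n)}}(s)$. It suffices to show that $\|F_n-P_y\|\to0$ in probability.

Let $\varepsilon>0$. By Lemma \ref{lem:local}, together with \eqref{eq:criterion} for $x^{(n)}$ and \eqref{eq:vanish} for $y$, every sufficiently large $t$ has the following property. For all large $n$, with probability at least $1-\varepsilon$,
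$$
F_n=L_{x^{(n)},t}\,e^{\alpha_n},\qquad P_y=L_{y,t}\,e^{\alpha},\qquad\text{with }\|\alpha_n\|,\|\alpha\|\le\varepsilon.
$$
On this event $F_n-P_y=(L_{x^{(n)},t}-L_{y,t})e^{\alpha_n}+P_y\,(e^{\alpha_n-\alpha}-1)$, and so
\begin{equation}
\label{eq:compare}
\|F_n-P_y\|\le e^{\varepsilon}\,\|L_{x^{(n)},t}-L_{y,t}\|+(e^{2\varepsilon}-1)\,\|P_y\|.
\end{equation}
Choose such a $t$ for which $y$ almost surely has no point at $\pm t^2$; this excludes only countably many values. By vague convergence, $x^{(n)}$ and $y$ eventually have the same number of points in $[-t^2,t^2]$, and these points, listed in increasing order, converge. As $0\notin y$, the first term on the right of \eqref{eq:compare} tends to $0$ almost surely. Hence for any $\kappa>0$,
$$
\limsup_{n\to\infty}\P(\|F_n-P_y\|>2\kappa)\le\varepsilon+\P\big((e^{2\varepsilon}-1)\|P_y\|>\kappa\big).
$$
Now let $\varepsilon\to0$.
\end{proof}

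\textbf{Remark:} Condition \eqref{eq:criterion} is also necessary. Indeed $U_x(t)+itV_x(t)=-P_x'(it)/P_x(it)$, so the conclusion forces $(U_{x^{(n)}}(t),V_{x^{(n)}}(t))\to(b+U_y(t),V_y(t))$ in law, and \eqref{eq:vanish} applies.

\subsection{End of the proof of Theorem \ref{thm:general}}

We verify \eqref{eq:criterion} with $b=0$. We may assume $\delta\le1$ and $t\ge1$. All bounds are uniform in $n$, which we drop from the notation. Applying \emph{(ii)} to unit intervals gives
$$
\E V(t)\lesssim\sum_{k\ge0}\frac1{k^2+t^2}\lesssim\frac1t.
$$
Next let $D(r)=X_{(0,r]}-X_{[-r,0)}$. By \emph{(i)} and \emph{(iii)} for $r\ge1$, and by \emph{(ii)} for $r<1$, we have $\E|D(r)|\lesssim(1+r)^{1-\delta/2}$. Summation by parts, as in \cite[Theorem 4.1]{AW}, gives
$$
\sum_{|x_i|\le B}\frac{x_i}{x_i^2+t^2}=\frac{B\,D(B)}{B^2+t^2}+\int_0^B\frac{r^2-t^2}{(r^2+t^2)^2}\,D(r)\,dr.
$$
The boundary term tends to $0$ in $L^1$ as $B\to\infty$, so by Fatou's lemma
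$$
\E|U(t)|\lesssim\int_0^\infty\frac{(1+r)^{1-\delta/2}}{r^2+t^2}\,dr\lesssim t^{-\delta/2}.
$$
Markov's inequality gives \eqref{eq:criterion}, and Proposition \ref{prop:criterion} gives the theorem. \qed

\section{An application to orthogonal and symplectic matrices}

\subsection{Standard facts}

For a complex random variable $Z$ we write $\Var Z=\E|Z-\E Z|^2$. The following standard inequality is the only fluctuation estimate that we need, here and for the GUE.

\begin{lemma}
\label{lem:variance}
Let $\{u_j\}$ be a determinantal point process with kernel $K(u,v)=\sum_k\psi_k(u)\psi_k(v)$, for a finite orthonormal family of real functions $\psi_k$. For every bounded measurable complex function $f$,
$$
\Var\sum_jf(u_j)\le\E\sum_j|f(u_j)|^2.
$$
\end{lemma}

\begin{proof}
The first two correlation functions are $K(u,u)$ and $K(u,u)K(v,v)-K(u,v)^2$. So the right side minus the left side equals
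\[
\iint f(u)\overline{f(v)}K(u,v)^2\,du\,dv=\sum_{k,l}\Big|\int f\psi_k\psi_l\Big|^2\ge0.\qedhere
\]
\end{proof}

Let $g$ be as in Theorem \ref{thm:groups}. Its eigenvalues are $e^{\pm2\pi i\vartheta_j}$ for $1\le j\le\lfloor n/2\rfloor$, with $\vartheta_j\in[0,\frac12]$, together with $1$ if $n$ is odd. The $\vartheta_j$ form a determinantal process on $[0,\frac12]$ whose kernel is of the type in Lemma \ref{lem:variance}, namely (see \cite{Co})
$$
K(u,v)=S_N(u-v)\pm S_N(u+v),\qquad S_N(u):=\frac{\sin\pi Nu}{\sin\pi u}.
$$
Here $N=n-1$ for $SO(n)$ and $N=n+1$ for $Sp(n)$. The sign is $+$ for $SO(n)$ with $n$ even, and $-$ otherwise.

List all the eigenvalues as $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n}$ and define, as in \cite{CHNNR},
$$
x^{(n)}:=\{n(\theta_j-E+\nu):1\le j\le n,\ \nu\in\Z\}.
$$
This is a finite union of arithmetic progressions, which almost surely miss $0$ because $E\ne0$. It is therefore almost surely admissible.

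It is classical that $x^{(n)}$ converges in law to the Sine process. For $0<E<\frac12$ the kernel $n^{-1}K(E+u/n,E+v/n)$ tends to the sine kernel locally uniformly, and this implies convergence in law \cite[Lemma 4.2.48]{AGZ}. The case $E<0$ follows by reflection.

\subsection{Counting eigenangles}

\begin{lemma}
\label{lem:counts}
Uniformly over $n$ and over intervals with $|I|\ge1$,
$$
\E X_I^{(n)}=|I|+O(|I|^{1/2}),\qquad\Var X_I^{(n)}\lesssim|I|.
$$
\end{lemma}

\begin{proof}
A half-open interval of length $n$ contains exactly $n$ points. After removing such intervals from $I$, we are left with an interval $I'$ contained in one more of them. Let $J$ be the image of $E+I'/n$ in $\R/\Z$, and put $h(u)=\mathbf 1_J(u)+\mathbf 1_J(-u)$. Up to a deterministic term equal to $0$ or $1$, we have $X^{(n)}_{I'}=\sum_jh(\vartheta_j)$.

The function $S_N(2u)$ is even, and is a sum of $N$ distinct characters of $\R/\Z$. By Cauchy--Schwarz and Parseval,
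$$
\E\sum_jh(\vartheta_j)=\int_J\big(N\pm S_N(2u)\big)\,du=N|J|+O\big(\sqrt{N|J|}\big)=|I'|+O(|I|^{1/2}).
$$
This gives the mean. The variance follows from Lemma \ref{lem:variance}, since $h^2\le2h$.
\end{proof}

\subsection{The limit of \texorpdfstring{$\xi_n(s)$}{the characteristic polynomial}}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Euler's product for the sine gives
$$
\xi_n(s)=e^{i\pi s}\prod_{j=1}^n\frac{\sin\pi(\theta_j-E-s/n)}{\sin\pi(\theta_j-E)}=e^{i\pi s}P_{x^{(n)}}(s).
$$
By Lemma \ref{lem:counts} the sequence $x^{(n)}$ is uniformly product-amenable with $\delta=\frac12$, so Theorem \ref{thm:general} applies.
\end{proof}

\section{An application to the GUE}

\subsection{Standard facts}

We use three classical facts about the eigenvalues $\Lambda_1,\dots,\Lambda_n$ of $M/\sqrt n$; see \cite[Chapters 2--4]{AGZ}. Their joint density $p$ is proportional to
$$
\prod_{j<k}(\Lambda_j-\Lambda_k)^2\,\prod_je^{-n\Lambda_j^2/2}.
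$$
They form a determinantal process of the type in Lemma \ref{lem:variance}, the $\psi_k$ being rescaled Hermite functions. Finally, by the theorem of Gaudin and Mehta,
$$
x^{(n)}:=\{n\rho\,(\Lambda_j-E):1\le j\le n\}
$$
converges in law to the Sine process.

We apply Proposition \ref{prop:criterion} to this whole configuration. The asymmetry of the spectrum about $E$ will appear as a nonzero constant $b$.

\subsection{The Stieltjes transform of the spectrum}

For $\im z>0$ let $m(z)=\frac1n\sum_j(\Lambda_j-z)^{-1}$. The roots of $w^2+zw+1$ have product $1$ and non-real sum. So one of them, $\zeta(z)$, lies in the upper half-plane, and the other, $1/\zeta(z)$, lies in the lower half-plane.

The next lemma is a weak local semicircle law, and we claim no novelty for its ingredients. It uses the first loop equation \cite{Jo}. The hierarchy of such equations gives much stronger bounds \cite{BMP,BH}, by an argument that also factors the quadratic. Here Lemma \ref{lem:variance} lets us stop at the first equation.

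\begin{lemma}
\label{lem:stieltjes}
Let $\eta=\im z>0$ and $\mu=\E\,m(z)$. Then
$$
\Var m(z)\le\frac{\im\mu}{n\eta},\qquad|\mu-\zeta(z)|\le\frac1{n\eta}.
$$
\end{lemma}

\begin{proof}
Let $f(u)=(u-z)^{-1}$. The first bound is Lemma \ref{lem:variance}, since $|f|^2=\eta^{-1}\im f$.

For the second, the identity $\sum_j\int\partial_j\big(f(\Lambda_j)\,p\big)\,d\Lambda=0$ reads
$$
\E\Big[\sum_jf'(\Lambda_j)+\sum_{j\ne k}\frac{f(\Lambda_j)-f(\Lambda_k)}{\Lambda_j-\Lambda_k}-n\sum_j\Lambda_jf(\Lambda_j)\Big]=0.
$$
The first two sums add up to $-n^2m^2$, and $n\sum_j\Lambda_jf(\Lambda_j)=n^2(1+zm)$. Thus $\E[m^2+zm+1]=0$, and so
$$
|\mu-\zeta|\,|\mu-1/\zeta|=|\mu^2+z\mu+1|=\big|\E(m-\mu)^2\big|\le\frac{\im\mu}{n\eta}.
$$
It remains to note that $|\mu-1/\zeta|\ge\im\mu>0$.
\end{proof}

\subsection{The limit of \texorpdfstring{$\Xi_n(s)$}{the characteristic polynomial}}

\begin{proof}[Proof of Theorem \ref{thm:gue}]
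The configuration $x^{(n)}$ is finite and almost surely misses $0$, and factoring the determinants gives $\Xi_n=P_{x^{(n)}}$. Fix $t\ge1$ and put $z_n=E+it/(n\rho)$. Then
$$
U_{x^{(n)}}(t)+itV_{x^{(n)}}(t)=\frac{m(z_n)}\rho,\qquad n\im z_n=\frac t\rho.
$$
The roots of $w^2+Ew+1$ are $-E/2\pm i\pi\rho$. Hence $\zeta(z_n)/\rho\to b+i\pi$ as $n\to\infty$, where $b=-E/(2\rho)$. By Lemma \ref{lem:stieltjes},
$$
\limsup_{n\to\infty}\E\,\big|U_{x^{(n)}}(t)+itV_{x^{(n)}}(t)-(b+i\pi)\big|\le\frac1t+\sqrt{\frac{\pi+1/t}t}.
$$
Taking real and imaginary parts and using Markov's inequality, we obtain \eqref{eq:criterion}. Proposition \ref{prop:criterion} now gives
$$
\Xi_n(s)\longrightarrow e^{-bs}P_y(s)=e^{s(E/(2\rho)-i\pi)}\,\xi_\infty(s)
$$
in law.
\end{proof}

\end{document}
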